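\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\D}{\mathrm{d}}

\title[Breakdown of Homogenization in Diophantine Media]{Breakdown of Homogenization for L\'evy-type Processes in Smooth Diophantine Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Periodic homogenization of a L\'evy-type process with small jumps is known under hypotheses which make the semigroup smoothing. We prove that these cannot be replaced by the Diophantine condition of quasi-periodic homogenization. For every Diophantine $\alpha$ we construct a Diophantine $\beta$ and $C^\infty$ periodic rates, arbitrarily close to constants, such that the process on the line with jumps $\pm\alpha,\pm\beta$ travels only a distance $t^{o(1)}$ along a sequence of times, and all its invariant measures on the circle are singular. Thus the classical central limit theorem for random walks on $\Z$ in a smooth Diophantine environment has no analogue on $\Z^2$. We obtain the same conclusions for planar Brownian motion with a small, smooth, quasi-periodic drift with Diophantine frequencies.
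\end{abstract}

\maketitle

\section{Introduction}

A particle which drifts, diffuses and jumps in a heterogeneous medium is described by a Markov process $\{X_t\}_{t\ge0}$ with generator
\begin{equation}\label{IDO}
\begin{aligned}
\LL f(x)\,=\,&\langle b(x),\nabla f(x)\rangle+\tfrac12\mathrm{Tr}\,c(x)\nabla^2f(x)\\
&+\int\bigl(f(x+y)-f(x)-\langle y,\nabla f(x)\rangle\mathbf 1_{\{|y|<1\}}\bigr)\,\nu(x,\D y)\,.
\end{aligned}
\end{equation}
When this is a Feller process, it is called a L\'evy-type process (LTP). If the medium is periodic and the jumps are small, one expects that for some velocity $v$,
\begin{equation}\label{CLT}
\{\varepsilon X_{\varepsilon^{-2}t}-\varepsilon^{-1}vt\}_{t\ge0}\quad\text{converges to a Brownian motion as }\varepsilon\to0\,.
\end{equation}
Sandri\'c, Valenti\'c and Wang \cite{SVW} proved \eqref{CLT} under conditions of the following four kinds.

\medskip
\begin{description}
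\item[(C1)] The coefficients are periodic.
\item[(C2)] The process is strong Feller and open-set irreducible.
\item[(C3)] The kernel $\nu(x,\D y)$ has a bounded second moment.
\item[(C4)] The mean drift is H\"older continuous, and the semigroup and the resolvent gain enough regularity for the corrector to be used in It\^o's formula.
\end{description}
\medskip

\noindent
Conditions (C1) and (C3) describe the medium. The strong Feller property and (C4) ask that the noise be smoothing. They fail when the process has only finitely many jump sizes, and when it diffuses only along a linear foliation of the torus. These two cases are, respectively, random walks and diffusions in quasi-periodic media. There the standard substitute for smoothing is a Diophantine condition on the frequencies, together with smoothness of the coefficients. This substitute is known to work in one-dimensional media, for symmetric operators, and for perturbations that are small in a smooth norm.

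The aim of this article is to decide whether it works in general. It does not, and the failure is severe: the process can be trapped.

\subsection*{LTPs with Two Jump Sizes}
Let $\T=\R/\Z$, and write $|x|_\T$ for the distance from $x$ to $\Z$. A number $\alpha$ is \emph{Diophantine with exponent $\tau$} if $|n\alpha|_\T\ge c\,n^{-\tau}$ for some $c>0$ and all $n\ge1$. Given $\alpha,\beta\in\R$ and positive $p_1,p_2\in C^\infty(\T)$, let $\{X_t\}_{t\ge0}$ be the LTP on $\R$ generated by
\begin{equation}\label{gen}
\begin{aligned}
\LL f(x)\,=\,&p_1(x)\bigl(f(x+\alpha)-f(x)\bigr)+\bigl(f(x-\alpha)-f(x)\bigr)\\
&+p_2(x)\bigl(f(x+\beta)-f(x)\bigr)+\bigl(f(x-\beta)-f(x)\bigr)\,.
\end{aligned}
\end{equation}
It satisfies (C1) and (C3), has a smooth mean drift, and is open-set irreducible when $\alpha/\beta$ is irrational.

\subsection*{Quasi-Periodic Media}
Under $\PP_x$ we have $X_t=x+\langle Z_t,(\alpha,\beta)\rangle$, where $\{Z_t\}_{t\ge0}$ is the nearest-neighbour walk on $\Z^2$ which starts at $0$ and jumps
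\[
z\to z+e_i\ \text{ at rate }p_i(x+z_1\alpha+z_2\beta)\,,\qquad z\to z-e_i\ \text{ at rate }1\,.
\]
So \eqref{gen} is also a uniformly elliptic random walk in a quasi-periodic environment. Its continuous counterpart is the diffusion on $\R^2$, started at $0$, with generator
\begin{equation}\label{dif}
\Delta+\bigl\langle p\bigl(w+(\alpha z_1+\beta z_2,\,z_1,\,z_2)\bigr),\nabla\bigr\rangle\,,\qquad p\in C^\infty(\T^3,\R^2)\,,\ w\in\T^3\,.
\end{equation}
The usual Diophantine condition for both models is
\begin{equation}\label{DC}
|n\alpha|_\T+|n\beta|_\T\,\ge\,c\,n^{-\tau}\,,\qquad n\ge1\,.
\end{equation}
It holds as soon as one of $\alpha,\beta$ is Diophantine.

\subsection*{Main Results}

\begin{theorem}\label{T1}
Let $\alpha\in(0,1)$ be Diophantine, $\gamma\in(0,1)$ and $\delta\in(0,1/10)$. There exist $\beta\in[1-\delta,1+\delta]$, functions $p_1,p_2\in C^\infty(\T)$ with $\|p_i-1\|_{C^\gamma}\le\delta$, and sequences $S_k,T_k\to\infty$, with the following properties.
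\begin{itemize}
\item[(a)] All numbers $i\alpha+j\beta$, $(i,j)\in\Z^2\setminus\{0\}$, are Diophantine with a common exponent.
\item[(b)] For every $x$, $\PP_x$-almost surely, for all large $k$,
\begin{align}
\sup_{t\le T_k}|Z_t|&\,\le\,\exp\bigl(10(\log T_k)^{3/4}\bigr)\,,\label{up}\\
\sup_{t\le S_k}|X_t-x|&\,\ge\,S_k^{1/2}\exp\bigl(-C(\log S_k)^{2/3}\bigr)\,.\label{low}
\end{align}
\item[(c)] Every invariant probability measure of $\{X_t \bmod 1\}_{t\ge0}$ is singular with respect to Lebesgue measure.
\item[(d)] There is $f\in C^\infty(\T)$, $1\le f\le3$, such that the LTP $\{Y_t\}_{t\ge0}$ obtained from \eqref{gen} by adding the jump $+1$ at rate $f(x)$ behaves as follows. For almost every starting point, every $v\in\R$ and every $\vartheta<1$, the family $\{t^{-\vartheta}(Y_t-vt)\}_{t\ge1}$ is not tight.
\end{itemize}
\end{theorem}

Since $|X_t-x|\le2|Z_t|$, part (b) shows that the running maximum $M_t$ of either $|X_t-x|$ or $|Z_t|$ satisfies, almost surely,
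\[
\liminf_{t\to\infty}\frac{\log M_t}{\log t}\,=\,0\,,\qquad\limsup_{t\to\infty}\frac{\log M_t}{\log t}\,\ge\,\frac12\,.
\]
In particular, \eqref{CLT} cannot hold with a non-zero covariance, for any starting point. For the process in (d) it fails even if a zero covariance is allowed. By (a), each of the two jump sizes alone falls under the classical one-dimensional theory. It is their combination that traps the particle.

\begin{theorem}\label{T2}
In Theorem \ref{T1} one can choose $\beta$, $S_k$ and $T_k$ so that, in addition, there is $p\in C^\infty(\T^3,\R^2)$ with $\|p\|_{C^\gamma}\le\delta$ and the following properties. For every $w\in\T^3$, the diffusion $\{Z_t\}_{t\ge0}$ generated by \eqref{dif} almost surely satisfies, for all large $k$, the bound \eqref{up} and the bound \eqref{low} with $|Z_t|$ in place of $|X_t-x|$. Every invariant probability measure of the induced process on $\T^3$ is singular.
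\end{theorem}

The mechanism is the following. Suppose that the invariant density has deep parallel valleys, so that the walk moves freely along a valley but needs a time of order $e^{A}$ to change valleys. During that time even a very small bias along the valley has an effect. We add such a bias, oscillating with a new phase. This phase varies extremely slowly along the valleys, but only polynomially slowly across them, which is all that \eqref{DC} requires. After each change of valley the bias pulls the walk back to a fixed value of the new phase. The walk is therefore confined to new valleys, slightly tilted and much deeper than the old ones. The change in the coefficients is smaller than any power of the new frequency, so the step can be repeated indefinitely within $C^\infty$.

\subsection*{Literature Review}
For periodic diffusions, \eqref{CLT} is proved in \cite{BLP,Bh}. Periodic jump processes are treated in \cite{SVW,CCKW,PZ}, and recent quantitative results can be found in \cite{CCKW2,KNW}. These works assume smoothing properties of the process or a density for the jump kernel.

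The results closest to ours concern one-dimensional quasi-periodic media. For a single Diophantine jump size and smooth coefficients, Sinai \cite{Si} constructed an absolutely continuous invariant measure, and the walk obeys a central limit theorem; see \cite{Al}. Extensions to finite-range walks and to strips are due to Br\'emont \cite{Br} and to Dolgopyat and Goldsheid \cite{DG}. Dolgopyat, Fayad and Saprykina \cite{DFS} showed that trapping and other erratic behaviour occur for Liouville frequencies.

In higher dimensions, Kozlov constructed smooth correctors under a Diophantine condition for operators in divergence form \cite{K78}, and treated quasi-periodic operators close to constant ones by KAM methods \cite{K83}. Walks without local drift need no arithmetic condition \cite{La}. For general drifts we know of no earlier result, positive or negative, outside the perturbative regime. Theorems \ref{T1} and \ref{T2} contrast with the theory of commuting circle diffeomorphisms, where \eqref{DC} does suffice without any smallness assumption \cite{FK}. They also contrast with the diffusivity of weakly disordered isotropic i.i.d.\ environments in $d\ge3$ \cite{BK}. Subdiffusive walks in stationary environments were constructed by Bramson and Durrett \cite{BD}, but their environments are not quasi-periodic.

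Three ingredients of the proof are borrowed. Building an example by successive approximation of the frequency goes back to Anosov and Katok \cite{AK}. Describing a non-reversible generator by a density and a stream function is standard in homogenization \cite{K85}. The picture of valleys and ridges is that of Freidlin and Wentzell \cite{FW}. What is new is the use of trapping at one scale to amplify a $C^\infty$-small perturbation at the next. This is what makes fast approximation compatible with \eqref{DC}.

\section{Proof of Theorem \ref{T1}}\label{S2}

Let $\tau$ be a Diophantine exponent of $\alpha$. Constants $c,C$ depend only on $\alpha$, and constants $C_r$ only on $\alpha$ and $r$. Fix $A_0$, large in terms of $\alpha,\gamma,\delta$, and put
\[
A_k=A_0^{2^k}\,,\qquad B_k=\exp\bigl(2A_k^{1/2}\bigr)\,,\qquad W_k=\exp\bigl(A_k^{3/4}\bigr)\,,
\]
\[
S_k=W_k^{1/10}\,,\qquad T_k=e^{A_k/8}\,.
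\]
We use without comment that $A_k^C\le B_k$, $B_k^C\le W_k$, $W_k^C\le e^{A_k}$ and $B_{k+1}=e^{2A_k}$. When $k$ is fixed, we drop it from the notation.

\subsection*{Choice of the Frequency}
For $\q=(q,a,a')\in\Z^3$ and $b\in\R$ set
\[
\xi(\q)=q\alpha-a\,,\qquad\zeta(\q,b)=qb-a'\,.
\]
These are lifts to $\R$ of the increments of the phase $qx$ under the jumps $\alpha$ and $b$. Note that
\begin{equation}\label{dio}
0<|\xi(\q)|<1\quad\Longrightarrow\quad q\ne0\ \text{ and }\ |\xi(\q)|\ge c|q|^{-\tau}\,.
\end{equation}

\begin{lemma}\label{Lfreq}
There are $\q_k=(q_k,a_k,a_k')\in\Z^3$, $k\ge0$, and real numbers $\beta_k,\rho_k$, $k\ge1$, with the following properties. Put $\xi_k=\xi(\q_k)$, $\mu_k=\xi_{k+1}/\xi_k$ and $D_k=q_{k+1}\xi_k-q_k\xi_{k+1}$. Then for every $k\ge1$:
\begin{itemize}
\item[(i)] $\q_{k-1},\q_k,\q_{k+1}$ is a basis of $\Z^3$, the numbers $|q_{k-1}|,|q_k|,|q_{k+1}|$ are at most $B_k$, and $D_k\in\Z\setminus\{0\}$;
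\item[(ii)] $0<\xi_k\le1/A_k$ and $0<\mu_k\le1/A_{k+1}$;
\item[(iii)] $\zeta(\q_j,\beta_k)=\rho_k\xi_j$ for $j=k,k+1$;
\item[(iv)] $W_k/2\le|D_{k+1}|\le7B_kW_k$, and
\[
|\beta_{k+1}-\beta_k|=\frac{\xi_{k+1}}{|D_kD_{k+1}|}\,,\qquad|\rho_{k+1}-\rho_k|=\frac{|q_{k+1}|}{|D_kD_{k+1}|}\,.
\]
\end{itemize}
Moreover, $\beta_1=1$, $\rho_1=0$, $\xi_1\le2A_2e^{-\sqrt{A_0}}$, $|q_1|\xi_1\le10A_2^2$ and $|q_1|\le e^{C\sqrt{A_0}}$.
\end{lemma}

\begin{proof}
We have $D_k=q_ka_{k+1}-q_{k+1}a_k\in\Z$. If $D_k\ne0$, then (iii) determines $\beta_k$ and $\rho_k$ uniquely, and
\begin{equation}\label{wedge}
\xi_k\,\zeta(\q_{k+1},b)-\xi_{k+1}\,\zeta(\q_k,b)\,=\,D_k(b-\beta_k)\,,\qquad b\in\R\,.
\end{equation}

By Dirichlet's theorem there is a coprime pair $(q_2,a_2)$ with $1\le|q_2|\le e^{\sqrt{A_0}}$ and $0<\xi_2\le e^{-\sqrt{A_0}}$. Complete it to a basis of $\Z^2$ by a pair $(q_*,a_*)$ with $|q_*|\le|q_2|$. Then $|q_2(q_*\alpha-a_*)|\le2$. Add a multiple of $(q_2,a_2)$ to $(q_*,a_*)$ to obtain $(q_1,a_1)$ with $A_2\xi_2\le\xi_1\le2A_2\xi_2$. Then $|q_1|\le5A_2/\xi_2$. Take $\q_0=(0,0,1)$ and $a_j'=q_j$ for $j=1,2$. This gives (i)--(iii) for $k=1$ and, by \eqref{dio}, the last assertion.

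Suppose that (i)--(iii) hold for $k$. By \eqref{dio}, $1/\xi_k$ and $1/\xi_{k+1}$ are at most $B^C$. Choose coprime $n,N_0$ with $1\le n\le W$ and $|n\xi_k/\xi_{k+1}-N_0|\le1/W$. Since $D_k\ne0$, the number $\xi(n\q_k-N_0\q_{k+1})$ is not zero. It is at most $1/W$ in absolute value, so \eqref{dio} gives $n\ge W^{1/\tau}B^{-C}\ge A_{k+2}$. As $u$ runs through $n$ consecutive integers, $u\xi_k/\xi_{k+1}$ comes within $1/(2n)+1/W$ of every point of $\T$. Hence there are integers $u\in[W,3W]$ and $N$ such that
\[
\q_{k+2}\,=\,\pm(\q_{k-1}+u\q_k-N\q_{k+1})
\]
satisfies $0\le\xi_{k+2}\le\xi_{k+1}/A_{k+2}$. We have $|q_{k+2}|\le WB^C\le B_{k+1}$ and
\[
\pm D_{k+1}\,=\,q_{k-1}\xi_{k+1}-q_{k+1}\xi_{k-1}-uD_k\,.
\]
As $1\le|D_k|\le2B$, the bounds on $D_{k+1}$ follow. In particular $D_{k+1}\ne0$, so $\xi_{k+2}\ne0$.

The matrix with rows $(q_j,\xi_j,\zeta(\q_j,\beta_k))$, $j=k,k+1,k+2$, has determinant $\pm1$. Subtracting $\rho_k$ times its second column from the third, we get
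\[
\zeta(\q_{k+2},\beta_k)=\rho_k\xi_{k+2}\pm1/D_k\,.
\]
Now \eqref{wedge}, for $k+1$ and $b=\beta_k$, gives the formula for $|\beta_{k+1}-\beta_k|$. The last formula follows from $(\rho_{k+1}-\rho_k)\xi_{k+1}=q_{k+1}(\beta_{k+1}-\beta_k)$.
\end{proof}

Let $\beta=\lim\beta_k$. By (iv),
\begin{equation}\label{beta}
B_k^{-C}W_k^{-1}\le|\beta-\beta_k|\le3W_k^{-1}\,,\qquad|\beta-1|\le\delta\,,\qquad|\rho_k|\le1/10\,.
\end{equation}
Put $\ell_k=(-D_k\rho_k,D_k)$. We claim that
\begin{equation}\label{ell}
\ell_k\in\Z^2\,,\qquad\langle\ell_k,(\alpha,\beta_k)\rangle\in\Z\,.
\end{equation}
Indeed, let $(l,i,j)=\q_k\times\q_{k+1}$, so that $j=D_k$, and let $y=l+i\alpha+j\beta_k$. By orthogonality and (iii), $(i+j\rho_k)\xi_n=q_ny$ for $n=k,k+1$. Since $D_k\ne0$, this forces $y=0$ and $i=-j\rho_k$.

\subsection*{Proof of Theorem \ref{T1} (a)}
Fix $(i,j)\ne0$, and put $\omega=i\alpha+j\beta$ and $\omega_k=i\alpha+j\beta_k$. In this proof, constants may depend on $i$ and $j$. By Lemma \ref{Lfreq} (iv), each increment $|\rho_{k+1}-\rho_k|$ exceeds the sum of the later ones. So the $\rho_k$ are distinct, and $D_k(i+j\rho_k)$ is a non-zero integer for large $k$. By \eqref{ell}, $D_k\omega_k\equiv D_k(i+j\rho_k)\alpha$ modulo $1$. Hence
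\[
|n\omega_k|_\T\,\ge\,|D_k|^{-1}|nD_k\omega_k|_\T\,\ge\,c\,n^{-\tau}|D_k|^{-1-\tau}\,.
\]
For large $n$, take the least $k$ with $W_k\ge n^{2+2\tau}$. Since $|D_k|\le2B_k$, the error $n|\omega-\omega_k|\le Cn/W_k$ is less than half of the right-hand side. By minimality, $|D_k|\le W_{k-1}^2\le n^{4+4\tau}$. So $\omega$ is Diophantine with exponent $\tau+4(1+\tau)^2$. \hfill$\Box$

\subsection*{Invariant Densities and Stream Functions}
At stage $k$ we use the generator \eqref{gen} with $\beta_k$ in place of $\beta$. Define differences and currents by
\begin{align*}
\nabla_1g&=g-g(\cdot-\alpha)\,,&J_1n&=p_1n-n(\cdot+\alpha)\,,\\
\nabla_2g&=g-g(\cdot-\beta_k)\,,&J_2n&=p_2n-n(\cdot+\beta_k)\,.
\end{align*}
The adjoint generator is $\LL^*n=-\nabla_1J_1n-\nabla_2J_2n$. We start from a pair $m,\Psi\in C^\infty(\T)$ with $m>0$, and \emph{define} its rates $p=(p_1,p_2)$ by
\begin{equation}\label{stream}
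J_1m=\nabla_2\Psi\,,\qquad J_2m=-\nabla_1\Psi\,.
\end{equation}
Then $\LL^*m=0$, so $m$ is an invariant density.

Let $V(s)=\sin^2(\pi s)$. We call $(m,\Psi)$ \emph{$k$-admissible} if its rates take values in $[1/2,2]$ and, for some $s_k\in\R$,
\begin{equation}\label{profile}
B_k^{-1}\,\le\,m(x)\exp\bigl(A_kV(q_kx-s_k)\bigr)\,\le\,B_k\,,\qquad x\in\T\,.
\end{equation}
The \emph{valleys} are the places where $q_kx-s_k$ is near $\Z$, and the \emph{ridges} those where it is near $\frac12+\Z$. Set
\[
\langle m,\Psi\rangle_r=\max_{0\le j\le r}\Bigl\|\frac{|m^{(j)}|+|\Psi^{(j)}|}{m}\Bigr\|_\infty\,,\qquad K_r=B_k+\langle m,\Psi\rangle_r\,.
\]

\begin{proposition}\label{Pstep}
Let $(m,\Psi)$ be $k$-admissible, with rates $p$. There is a pair $(\tilde m,\tilde\Psi)$ satisfying \eqref{profile} for $k+1$, whose rates $\tilde p$ (defined with $\beta_{k+1}$) are such that, for every $r\ge0$,
\[
\langle\tilde m,\tilde\Psi\rangle_r\le W_kK_r^{C_r}\,,\qquad\|\tilde p-p\|_{C^r}\le W_k^{-1}K_{r+1}^{C_r}\,.
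\]
\end{proposition}

The proof takes the next two subsections. By rotating the circle we may assume that $s_k=0$. We write $F=\OO_r(w)$ if $|F^{(j)}|\le K_r^{C_r}w$ for $0\le j\le r$. By \eqref{profile}, $m$ changes by a factor of at most $B^3$ when $qx$ changes by at most $5/A$. Hence $p_i=\OO_r(1)$.

\subsection*{Passage across a Ridge}
We unwind the phase $qx$ by passing to the group
\[
\XX=\{(x,s)\in\T\times\R:\ qx\equiv s\bmod1\}\,.
\]
It consists of $|q|$ lines, and derivatives on it are taken with respect to $x$. Functions on $\T$ lift to $\XX$. The jumps lift to $\hat\alpha=(\alpha,\xi)$ and $\hat\beta=(\beta_k,\rho\xi)$, and each changes $s$ by at most $1/A$. So $\LL$, $\LL^*$, $\nabla_i$ and $J_i$ act on functions on $\XX$. Let $\Gamma$ be the group generated by $\hat\alpha$ and $\hat\beta$. By \eqref{ell}, $D\hat\beta\in\Z\hat\alpha$.

Consider the homomorphism
\[
\phi:\XX\to\T\,,\qquad\phi(x,s)=q_{k+1}x-\mu s\,.
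\]
Its derivative is the constant $D/\xi$, and $1\le|D/\xi|\le B^C$. Its kernel is $\Gamma$. To see this, note that the linear map $(x,s)\mapsto(qx-s,\,q_{k+1}x-\mu s)$ of $\R^2$ is injective. By Lemma \ref{Lfreq} (iii), it sends $(l+i\alpha+j\beta_k,\,i\xi+j\rho\xi)$ to the pair of scalar products of $(l,i,j)$ with $\q_k$ and $\q_{k+1}$. By Lemma \ref{Lfreq} (i), these pairs exhaust $\Z^2$.

Consequently, the smooth $\Gamma$-invariant functions are the smooth functions of $\phi$. Also, each $\Gamma$-orbit has at most $B^C$ points with $0\le s\le1$.

We use the following standard fact twice. Consider a chain with bounded rates $r(y,y')$ and an invariant measure $m$. For finitely supported $f$,
\[
\DD(f):=-\sum_ym(y)f(y)\LL f(y)=\frac12\sum_{y,y'}m(y)r(y,y')\bigl(f(y')-f(y)\bigr)^2\,.
\]
Suppose that $\DD(f)\ge\Lambda\sum mf^2$ for all $f$ supported in a finite set $\UU$. Then the semigroup killed at the exit time $H_\UU$ has norm at most $e^{-\Lambda t}$ on $\ell^2(m)$. By the Cauchy--Schwarz inequality,
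\begin{equation}\label{survive}
\PP_y(H_\UU>t)\,\le\,\bigl(m(\UU)/m(y)\bigr)^{1/2}e^{-\Lambda t}\,,\qquad y\in\UU\,.
\end{equation}

\begin{lemma}\label{Lexit}
For the chain on $\XX$, the exit time $H$ from $\{1/16<s<15/16\}$ satisfies $\mathbb E_yH\le B^C$ and $\PP_y(H>S)\le e^{-A}$, for every $y$.
\end{lemma}

\begin{proof}
Let $\UU$ be the intersection of this set with an orbit, and let $f$ be supported in $\UU$. From $y\in\UU$, take steps $\pm\hat\alpha$ away from $s=1/2$ until leaving $\UU$. There are at most $1/\xi$ steps, and $m\ge B^{-2}m(y)$ along them by \eqref{profile}. Hence $m(y)f(y)^2\le B^C\DD(f)$. Summing over $y$ shows that \eqref{survive} holds with $\Lambda=B^{-C}$. Since $m(\UU)/m(y)\le B^Ce^A$, both claims follow.
\end{proof}

Fix a smooth $\chi_0:\R\to[0,1]$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $\chi=\chi_0(A(s-1/2))$. The next lemma gives a solution of the adjoint equation which passes from $0$ to $m$ across the ridge, together with its stream function and its flux $G$.

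\begin{lemma}\label{Lridge}
There are $g,h\in C^\infty(\XX)$ and $G\in C^\infty(\T)$ such that $g$, $h$ and $G(\phi)$ are $\OO_r(e^{-A})$ on $\{0\le s\le1\}$ for every $r$, and the functions
\[
n=\chi m+g\,,\qquad\Theta=\chi\Psi+h
\]
satisfy $0\le n\le m$ and
\begin{equation}\label{ridge}
J_1n=\nabla_2\Theta+G(\phi)\,,\qquad J_2n=-\nabla_1\Theta\qquad\text{on }\{1/8\le s\le7/8\}\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth function $\kappa(s)\in[0,1]$, equal to $0$ on $[1/8,7/8]$ and to $1$ outside $(1/16,15/16)$. Kill the chain at rate $\kappa$. From a point where $\kappa=1$, it dies before its next jump with probability at least $1/7$. By Lemma \ref{Lexit}, its expected lifetime is at most $B^C$ from every point. So on each orbit, $\kappa-\LL^*$ is invertible on $\ell^1$, and the inverse has norm at most $B^C$.

The function $\LL^*(\chi m)$ is supported in $\{|s-1/2|\le2/A\}$. There $m\le CBe^{-A}$, so $\LL^*(\chi m)=\OO_r(e^{-A})$. Define
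\[
g=(\kappa-\LL^*)^{-1}\LL^*(\chi m)\,.
\]
Identify the orbit of $y+(u,qu)$, $u\in\R$, with $\Gamma$. Then $\kappa-\LL^*$ becomes a smooth family of operators on $\ell^1(\Gamma)$. Its $u$-derivatives up to order $r$ have norm at most $K_r^{C_r}$. Differentiating the inverse shows that $g$ is smooth and that $g=\OO_r(e^{-A})$.

We have $\LL^*n=\kappa g$, that is, $(\kappa-\LL^*)n=\kappa\chi m$. So the bounded function $n/m$ solves $(\kappa-\hat\LL)(n/m)=\kappa\chi$, where $\hat\LL f=\LL^*(mf)/m$ generates the time-reversed chain. That chain is killed almost surely, and $n/m$ is the mean of $\chi$ at the point of death. Thus $0\le n\le m$.

Now put
\[
U_1=J_1n-\nabla_2(\chi\Psi)\,,\qquad U_2=J_2n+\nabla_1(\chi\Psi)\,.
\]
By \eqref{stream}, the terms not involving $g$ cancel unless $|s-1/2|\le2/A$. Hence $U_i=\OO_r(e^{-A})$. Also $\nabla_1U_1+\nabla_2U_2=-\kappa g$, which vanishes for $1/8\le s\le7/8$. Let
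\[
h_1=\sum_{j\ge1}\bigl((1-\chi)U_2\bigr)(\cdot+j\hat\alpha)-\sum_{j\ge0}(\chi U_2)(\cdot-j\hat\alpha)\,.
\]
The sums are locally finite, with at most $2/\xi$ non-zero terms when $0\le s\le1$. We have $\nabla_1h_1=-U_2$. Therefore $\nabla_1(U_1-\nabla_2h_1)=0$ for $1/8\le s\le7/8$. On that set, $U_1-\nabla_2h_1$ agrees with a smooth $\hat\alpha$-invariant function $U=\OO_r(e^{-A})$ on $\XX$. This function is also invariant under $D\hat\beta$. Define
\[
G(\phi)=\frac1{|D|}\sum_{j=0}^{|D|-1}U(\cdot-j\hat\beta)\,,\qquad h_2=\frac1{|D|}\sum_{j=0}^{|D|-1}\sum_{i=0}^{j-1}U(\cdot-i\hat\beta)\,.
\]
The first average is $\Gamma$-invariant, so it is indeed a function of $\phi$. We have $\nabla_1h_2=0$ and $\nabla_2h_2=U-G(\phi)$. Thus $h=h_1+h_2$ satisfies \eqref{ridge}.
\end{proof}

\subsection*{Proof of Proposition \ref{Pstep}}
\emph{Step 1. The new profile.} For $s_*\in\T$ let
\[
R(\phi)=\exp\bigl(-A_{k+1}V(\phi-s_*)\bigr)\,,\qquad Q(\phi)=R(\phi+\mu)-R(\phi)\,.
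\]
Since $A_{k+1}\mu\le1$ and $|V'|\le\pi$, the function $R$ changes by a factor of at most $e^\pi$ over distance $\mu$. Both $R(\phi)$ and $Q(\phi)$ are $\OO_r(R(\phi))$.

The integral $\int_\T GQ$ is a continuous function of $s_*$ with mean zero. Fix $s_*$ so that it vanishes. Let $\Phi\in C^\infty(\T)$ be given by
\[
\Phi'=GQ\,,\qquad\Phi(s_*+1/2)=0\,.
\]
On each of the two arcs from $s_*+1/2$ to $s_*$, the function $R$ is increasing. Integrating along the arc that contains $\phi$, we get
\begin{equation}\label{Phi}
\Phi(\phi)=\OO_r\bigl(e^{-A}R(\phi)\bigr)\,.
\end{equation}

\emph{Step 2. The new pair.} Let $\eta=\beta_{k+1}-\beta_k$. The jump $\beta_{k+1}$ lifts to $\hat\beta+(\eta,q\eta)$. It changes $s$ by at most $2/A$, and it changes $\phi$ by $\theta=D\eta/\xi$. By Lemma \ref{Lfreq} (iv),
\begin{equation}\label{theta}
|\eta|\le|\theta|\le2/W\,,\qquad1/|\theta|\le B^CW\,.
\end{equation}
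Fix a smooth function $\lambda(s)\in[0,1]$, equal to $1$ on $[1/5,4/5]$ and supported in $(1/6,5/6)$. Put
\[
n_0=\chi m+\lambda g\,,\qquad\Theta_0=\chi\Psi+\lambda h\,.
\]
Then $0\le n_0\le m$. The pair $(n_0,\Theta_0)$ equals $(0,0)$ for $s\le1/6$ and $(m,\Psi)$ for $s\ge5/6$. For $-1/6<s<7/6$, define
\begin{equation}\label{new}
\begin{gathered}
\tilde m=R(\phi)\,m+Q(\phi)\,n_0\,,\qquad\Psi_0=R(\phi)\,\Psi+Q(\phi)\,\Theta_0\,,\\
\tilde\Psi=\Psi_0+\theta^{-1}\lambda\,\Phi(\phi)\,.
\end{gathered}
\end{equation}
Replacing $(x,s)$ by $(x,s+1)$ replaces $\phi$ by $\phi-\mu$. So these formulas give the same values at $(x,s)$ and at $(x,s+1)$ when $|s|<1/6$. They therefore define smooth functions on $\T$.

For $0\le s\le1$ we have $\tilde m=R(\phi)(m-n_0)+R(\phi+\mu)n_0$. Both $\phi$ and $\phi+\mu$ are within $\mu$ of $q_{k+1}x$, so
\[
e^{-\pi}\,\le\,\frac{\tilde m(x)}{m(x)R(q_{k+1}x)}\,\le\,e^\pi\,.
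\]
Since $B^{-1}e^{-A}\le m\le B$, this gives \eqref{profile} for $k+1$, with $s_{k+1}=s_*$. Moreover, $\tilde m$ and $\Psi_0$ are $\OO_r(\tilde m)$. By \eqref{Phi} and \eqref{theta}, $\tilde\Psi=\OO_r(W\tilde m)$. This is the first estimate of the proposition.

\emph{Step 3. The change in the rates.} Let $\tilde\nabla_2$ and $\tilde J_2$ be defined with $\beta_{k+1}$ and the old rates $p$. By \eqref{stream},
\[
(p_1-\tilde p_1)\tilde m=J_1\tilde m-\tilde\nabla_2\tilde\Psi\,,\qquad(p_2-\tilde p_2)\tilde m=\tilde J_2\tilde m+\nabla_1\tilde\Psi\,.
\]
We estimate the right-hand sides for $0\le s\le1$. In this step $\OO_r$ is understood with $K_{r+1}$ in place of $K_r$. Let
\[
\mathcal Z=\{s\in[1/7,1/4]\cup[3/4,6/7]\}\,.
\]
On $\mathcal Z$ we have $V\le1/2$, so $e^{-A}\le Be^{-A/2}m$ there.

By \eqref{stream} and \eqref{ridge}, the functions
\[
E_1=J_1n_0-\nabla_2\Theta_0-\lambda G(\phi)\,,\qquad E_2=J_2n_0+\nabla_1\Theta_0
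\]
vanish outside $\mathcal Z$ and are $\OO_r(e^{-A})$ on $\mathcal Z$. Multiplication by a function of $\phi$ commutes with $J_i$ and $\nabla_i$. Hence
\begin{equation}\label{e1}
\begin{aligned}
J_1\tilde m-\nabla_2\Psi_0&=\lambda\Phi'(\phi)+Q(\phi)E_1=\lambda\Phi'(\phi)+\OO_r(e^{-A/2}\tilde m)\,,\\
J_2\tilde m+\nabla_1\Psi_0&=Q(\phi)E_2=\OO_r(e^{-A/2}\tilde m)\,.
\end{aligned}
\end{equation}
By the mean value theorem,
\begin{equation}\label{e2}
(\tilde J_2-J_2)\tilde m=\OO_r(|\eta|\tilde m)\,,\qquad(\tilde\nabla_2-\nabla_2)\Psi_0=\OO_r(|\eta|\tilde m)\,.
\end{equation}
Finally, the differences of $\lambda$ are supported in $\mathcal Z$. By Taylor's formula and \eqref{Phi},
\begin{equation}\label{e3}
\begin{aligned}
\tilde\nabla_2\bigl(\theta^{-1}\lambda\Phi(\phi)\bigr)&=\lambda\,\frac{\Phi(\phi)-\Phi(\phi-\theta)}{\theta}+\frac{\Phi(\phi-\theta)}{\theta}\,\tilde\nabla_2\lambda\\
&=\lambda\Phi'(\phi)+\OO_r\bigl((|\theta|+|\theta|^{-1}e^{-A/2})\tilde m\bigr)\,,\\
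\nabla_1\bigl(\theta^{-1}\lambda\Phi(\phi)\bigr)&=\theta^{-1}\Phi(\phi)\nabla_1\lambda=\OO_r\bigl(|\theta|^{-1}e^{-A/2}\tilde m\bigr)\,.
\end{aligned}
\end{equation}
When \eqref{e1}, \eqref{e2} and \eqref{e3} are combined, the terms $\lambda\Phi'(\phi)$ cancel. By \eqref{theta}, what remains is $\OO_r(W^{-1}\tilde m)$. Dividing by $\tilde m$ gives the second estimate. \hfill$\Box$

\subsection*{Construction of the Rates}
Start with $m_1=\exp(-A_1V(q_1x))$ and $\Psi_1=0$. The rates are $p_2^1=1$ and $p_1^1=m_1(\cdot+\alpha)/m_1$. We have
\[
|\log p_1^1|\le\pi A_1\xi_1\,,\qquad|(\log p_1^1)'|\le CA_1\xi_1|q_1|\,.
\]
By the last assertion of Lemma \ref{Lfreq} and interpolation, $\|p_1^1-1\|_{C^\gamma}\le\delta/2$ when $A_0$ is large. The same assertion gives $K_2\le B_1^2$.

Apply Proposition \ref{Pstep} repeatedly, to obtain pairs $(m_k,\Psi_k)$ with rates $p^k$ and constants $K_r^k$. Then
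\begin{equation}\label{rec}
K_r^{k+1}\le B_{k+1}+W_k(K_r^k)^{C_r}\,.
\end{equation}
By induction, $K_2^k\le B_k^2$ and $\|p^{k+1}-p^k\|_{C^1}\le W_k^{-1/2}$ for all $k$. In particular, every pair is admissible and the construction continues.

Now fix $r$ and let $v_k=\log K_r^k/\log B_k$. By \eqref{rec},
\[
v_{k+1}\le\tfrac12+\max\{1,\ C_rv_k/A_{k-1}+A_k^{-1/4}\}\,.
\]
So $v_k\le2$ for large $k$. Hence $\sum_k\|p^{k+1}-p^k\|_{C^r}<\infty$ for every $r$. The limit $p=\lim p^k$ is smooth, and
\begin{equation}\label{plim}
\|p_i-1\|_{C^\gamma}\le\delta\,,\qquad\|p-p^k\|_\infty\le2W_k^{-1/2}\,,\qquad\|p^k\|_{C^1}\le B_k^C\,.
\end{equation}

\subsection*{Confinement to the Valleys}
Let $\PP_x$ be the law of $\{Z_t\}_{t\ge0}$ for $(\beta,p)$, and $\PP_x^k$ its law for $(\beta_k,p^k)$. Under $\PP_x^k$, the measure
\[
m(z)=m_k(x+z_1\alpha+z_2\beta_k)
\]
on $\Z^2$ is invariant. Let $N$ be the number of jumps in $[0,2S]$. All total jump rates are at most $6$, so $\PP_x(N>S^2)\le e^{-A}$. For $|z|_1\le S^2$, the rates of the two walks at $z$ differ by at most $3W^{-1/2}$, by \eqref{beta} and \eqref{plim}. So on $\{N\le S^2\}$ the likelihood ratio over $[0,2S]$ is at most $\exp(CS^2W^{-1/2})\le2$. Thus, for every event $E$ determined by time $2S$,
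\begin{equation}\label{LR}
\PP_x(E)\,\le\,2\,\PP_x^k\bigl(E\cap\{N\le S^2\}\bigr)+e^{-A}\,.
\end{equation}
Define the lifted phase
\[
\sigma_k(z)=q_kx-s_k+z_1\xi_k+z_2\,\zeta(\q_k,\beta)\,,
\]
so that $\sigma_k(Z_t)\equiv q_kX_t-s_k$ modulo $1$. Let $\bar\sigma_k$ be the same expression with $\beta_k$ in place of $\beta$. For $|z|_1\le S^2$ we have $|\sigma_k-\bar\sigma_k|\le1/100$.

\begin{lemma}\label{Lconf}
For every $x$ and $k$, with $\PP_x$-probability at least $1-Ce^{-A_k/8}$,
\[
|\sigma_k(Z_t)-\sigma_k(0)|\le2\ \text{ for }t\le T_k\,,\qquad|\sigma_k(Z_t)|_\T<1/4\ \text{ for }S_k\le t\le T_k\,.
\]
\end{lemma}

\begin{proof}
Call a site \emph{low} if $|\sigma_k|_\T\le1/10$. By Lemma \ref{Lexit} and \eqref{LR}, the walk visits a low site by time $S$, except with probability $3e^{-A}$.

Suppose now that $0$ is low. Invariance gives $\PP_x^k(Z_t=z)\le m(z)/m(0)$. So the expected number of jumps, during $[0,2S]$, into the set $\{|z|_1\le S^2,\ |\bar\sigma_k|_\T\ge0.24\}$ is at most
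\[
CS^5B^2\exp\bigl(-A(V(0.23)-V(1/8))\bigr)\,\le\,e^{-A/4}\,.
\]
Here we used \eqref{profile} and $V(0.23)-V(1/8)>0.29$. By \eqref{LR}, $|\sigma_k(Z_t)|_\T<1/4$ throughout $[0,2S]$, except with probability $3e^{-A/4}$.

Both estimates hold for every $x$, and hence from every site. So, starting from a low site, with probability at least $1-6e^{-A/4}$ the walk stays in $\{|\sigma_k|_\T<1/4\}$ until it is again at a low site at some time in $[S,2S]$. Repeat this at most $T=e^{A/8}$ times. The jumps of $\sigma_k$ are at most $2/A$. Therefore $\sigma_k$ does not cross an integer before the first low site, and afterwards it stays within $1/4$ of one integer.
\end{proof}

\subsection*{Proof of Theorem \ref{T1} (b)}
Apply Lemma \ref{Lconf} for $k$ and for $k+1$. Outside an event of probability $Ce^{-A_k/8}$,
\[
\bigl|\bigl\langle Z_t,(\xi_j,\zeta(\q_j,\beta))\bigr\rangle\bigr|\le2\,,\qquad j=k,k+1\,,\quad t\le T_k\,.
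\]
The two vectors have entries at most $1$ in absolute value. By \eqref{wedge} and \eqref{beta}, their determinant is at least $B^{-C}W^{-1}$ in absolute value. Hence $|Z_t|\le W^2$ for $t\le T_k$. The Borel--Cantelli lemma gives \eqref{up}.

For \eqref{low}, let $L\ge1$ and
\[
\UU=\{z:\ |z|_1\le S^2,\ |\langle z,(\alpha,\beta)\rangle|\le L\}\,.
\]
By \eqref{ell}, $m(z)$ is periodic with period $\ell=\ell_k$. By \eqref{beta}, $|\langle\ell,(\alpha,\beta)\rangle|\ge1/2$. So each line $z+\Z\ell$ meets $\UU$ within $4L+1$ consecutive points. For $f$ supported in $\UU$, this gives
\[
\sum_zm(z)f(z)^2\,\le\,CL^2\sum_zm(z)\bigl(f(z+\ell)-f(z)\bigr)^2\,.
\]
Join $z$ to $z+\ell$ by the translate of a fixed lattice path of length $|\ell|_1\le3B$, which stays within distance $1$ of the segment. The phase $\bar\sigma_k$ is constant on the segment, so $m\ge B^{-3}m(z)$ on the path. Each edge lies on at most $|\ell|_1$ of these paths. Therefore
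\[
\sum mf^2\le L^2B^C\DD(f)\,.
\]
Take $L=S^{1/2}B^{-C'}$ with $C'$ large. Since $m(\UU)/m(0)\le e^{2A}$, \eqref{survive} gives $\PP_x^k(H_\UU>S)\le e^{-A}$. By \eqref{LR},
\[
\PP_x\Bigl(\sup_{t\le S}|X_t-x|\le L\Bigr)\le3e^{-A}\,.
\]
As $\log B\le C(\log S)^{2/3}$, the Borel--Cantelli lemma gives \eqref{low}. \hfill$\Box$

\subsection*{Proof of Theorem \ref{T1} (c)}
Let $F_k=\{y\in\T:|q_ky-s_k|_\T<1/4\}$. By Lemma \ref{Lconf} at time $T_k$, an invariant probability measure gives mass at most $Ce^{-A_k/8}$ to $\T\setminus F_k$. So it is carried by $\bigcup_j\bigcap_{k\ge j}F_k$. Since $0<\xi_k\to0$, we have $|q_k|\to\infty$. By the Riemann--Lebesgue lemma, $|E\cap F_k|\to|E|/2$ for every Borel set $E$. Taking $E=\bigcap_{k\ge j}F_k$ shows that this set is Lebesgue-null. \hfill$\Box$

\subsection*{Proof of Theorem \ref{T1} (d)}
Let $\epsilon_k=\exp(-A_{k-1}^{2/3})$. Let $\omega_k$ be independent uniform variables on $[0,1]$, independent of $\{X_t\}_{t\ge0}$. Put
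\[
f(y)=2+\sum_{k\ge2}\omega_k\epsilon_k\cos2\pi(q_ky-s_k)\,.
\]
As $|q_k|\le B_{k-1}$, the function $f$ is smooth, and $1\le f\le3$. Define
\[
\bar Y_t=X_t+\int_0^tf(X_u)\,\D u\,,\qquad\Delta_k=\frac{\bar Y_{S_{k-1}}}{S_{k-1}}-\frac{\bar Y_{T_k}}{T_k}\,.
\]
By the argument in (c), for almost every $x$ the set $\mathcal K(x)=\{k:|q_kx-s_k|_\T\ge2/5\}$ is infinite.

Let $k\in\mathcal K(x)$ be large. Consider the event on which the conclusions of Lemma \ref{Lconf} hold for $k-1$ and $k$, and there are at most $S_{k-1}^2$ jumps by time $S_{k-1}$. The probabilities of the complements are summable. By \eqref{wedge},
\[
\sigma_k(z)-\sigma_k(0)=\mu_{k-1}\bigl(\sigma_{k-1}(z)-\sigma_{k-1}(0)\bigr)+z_2D_{k-1}(\beta-\beta_{k-1})/\xi_{k-1}\,.
\]
So on our event, $\sigma_k(Z_t)$ stays within $1/20$ of $\sigma_k(0)$ for $t\le S_{k-1}$. The time average of $\cos2\pi\sigma_k(Z_t)$ over $[0,S_{k-1}]$ is then at most $-1/2$. Its average over $[0,T_k]$ is at least $-S_k/T_k$.

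Thus $\Delta_k$ is an affine function of $\omega_k$ whose slope is at least $\epsilon_k/4$ in absolute value. Given the path and the other $\omega_j$, the probability that $|\Delta_k|\le\epsilon_k/k^2$ is at most $8/k^2$. By the Borel--Cantelli lemma and Fubini's theorem, we can fix the $\omega_k$ so that, for almost every $x$ and $\PP_x$-almost surely,
\begin{equation}\label{gap}
|\Delta_k|>\epsilon_k/k^2\qquad\text{for all large }k\in\mathcal K(x)\,.
\end{equation}

We may realize $Y_t$ as $X_t$ plus an independent unit Poisson process evaluated at $\int_0^tf(X_u)\,\D u$. Then $Y_t-\bar Y_t$ has mean zero and variance at most $3t$. Suppose that $t^{-\vartheta}(Y_t-vt)$ is tight, where we may assume $\vartheta\ge1/2$. Then $t^{-\vartheta}(\bar Y_t-vt)$ is tight, and so is $S_{k-1}^{1-\vartheta}\Delta_k$. This contradicts \eqref{gap}, because $S_{k-1}^{1-\vartheta}\epsilon_k/k^2\to\infty$. \hfill$\Box$

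\section{Proof of Theorem \ref{T2}}

We keep the parameters and Lemma \ref{Lfreq}, enlarging $A_0$ if necessary. For $w=(x,y_1,y_2)\in\T^3$, replace the phase $q_jx$ by the character $\q_j(w)=q_jx-a_jy_1-a_j'y_2$. At stage $k$ let
\[
\nabla_1=\partial_{y_1}+\alpha\partial_x\,,\qquad\nabla_2=\partial_{y_2}+\beta_k\partial_x\,,\qquad J_in=p_in-\nabla_in\,.
\]
The generator is $\LL=\sum_i(\nabla_i^2+p_i\nabla_i)$, and again $\LL^*n=-\nabla_1J_1n-\nabla_2J_2n$. We define the drift of a pair $(m,\Psi)$ by \eqref{stream}. Admissibility now means \eqref{profile} and $|p|\le1$, and $\langle m,\Psi\rangle_r$ involves all partial derivatives of order at most $r$. In the notation $\OO_r$ we allow $K_{r+r_0}$ in place of $K_r$, where $r_0$ is an absolute constant.

The cover $\XX$ has coordinates $(u,s,\phi)\in\T\times\R\times\T$. Here $u=\q_{k-1}(w)$, $s$ is a lift of $\q_k(w)$, and $\phi=\q_{k+1}(w)-\mu s$. The determinant computation in Lemma \ref{Lfreq} gives $\zeta(\q_{k-1},\beta_k)=\rho_k\xi_{k-1}\pm1/D_k$. It follows that the change of coordinates and its inverse have norm at most $B^C$. It also follows that each level set of $\phi$ is a flat cylinder $\R^2/\Z\ell_k$, on which $\nabla_1,\nabla_2$ are the coordinate derivatives. Four parts of Section \ref{S2} have to be modified.

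\subsection*{Exit Times}
A diffusion with generator $\Delta+\langle p,\nabla\rangle$ and $|p|\le1$ has the following two properties. It moves by more than $A^{2/3}$ in a given unit time interval with probability at most $e^{-2A}$. Its law at time $1$ has a Gaussian upper bound \cite{Ar}, and so has a density bounded by $C$, on the plane and on the cylinder.

The Dirichlet form is $\DD(f)=\int m|\nabla f|^2$. Starting the $L^2(m)$ estimate at time $1$, we obtain in place of \eqref{survive}
\begin{equation}\label{survive2}
\PP_y(H_\UU>t+1)\,\le\,C\bigl(m(\UU)/\inf m\bigr)^{1/2}e^{-\Lambda t}\,.
\end{equation}
Let $\UU$ be the part of a cylinder where $1/16<s<15/16$. Integrating along $\nabla_1$ away from $s=1/2$ gives $\Lambda\ge B^{-C}$, as before. So Lemma \ref{Lexit} holds.

\subsection*{Passage across a Ridge}
On each such $\UU$, solve
\[
\LL^*g=-\LL^*(\chi m)\,,\qquad g|_{\partial\UU}=0\,.
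\]
The maximum principle for $n/m$, where $n=\chi m+g$, gives $0\le n\le m$. By duality and Lemma \ref{Lexit}, the inverse of $\LL^*$ with zero boundary values has norm at most $B^C$ on $L^1(\UU)$. The right-hand side is $\OO_r(e^{-A})$.

Apply the local maximum principle and the Schauder estimates \cite[Chapters 6 and 9]{GT} on discs and half-discs of radius $K_{r+r_0}^{-C_r}$. After rescaling, their constants depend only on $r$. This turns the $L^1$ bound into bounds on the derivatives of $g$ along the cylinder. Each derivative $\partial_\phi^jg$ solves the same boundary problem, with a right-hand side involving only lower $\phi$-derivatives of $g$. By induction on $j$, $g=\OO_r(e^{-A})$.

Define $U_1,U_2=\OO_r(e^{-A})$ as in Lemma \ref{Lridge}. The form $U_1\,\D z_2-U_2\,\D z_1$ is closed on $\UU$. The form $\D z_2$ has period $D_k\ne0$ around the cylinder. So there is a unique constant $G(\phi)$ for which $(U_1-G(\phi))\,\D z_2-U_2\,\D z_1$ is exact. Let $h$ be its primitive vanishing at $u=0$, $s=1/2$. Then $h$ and $G(\phi)$ are $\OO_r(e^{-A})$, and \eqref{ridge} holds. Only the values on $\UU$ are needed below.

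\subsection*{The Inductive Step}
Define the new pair by \eqref{new}. Now $\tilde\nabla_2=\nabla_2+\eta\partial_x$, so $\tilde\nabla_2\phi=\theta$, and the derivatives of $\lambda$ are supported in $\mathcal Z$. Hence \eqref{e1}, \eqref{e2} and the estimates in \eqref{e3} remain valid. We obtain Proposition \ref{Pstep} with $K_{r+r_1}$ on both right-hand sides, for an absolute constant $r_1$.

To remove this loss of derivatives, convolve $\tilde m$ and $\tilde\Psi$ with a fixed mollifier at scale $W^{-3}$. Assume that $K_{r_1+2}\le B^2$ at stage $k$. Then $\tilde m$ varies by a factor of at most $2$ on that scale, and \eqref{profile} is preserved. The convolution changes the pair by $\OO_r(W^{-2}\tilde m)$. So, after enlarging $r_1$ by an absolute constant, the estimate of $\|\tilde p-p\|_{C^r}$ persists. The mollified pair satisfies
\[
K_r^{k+1}\le B_{k+1}+C_rW_k^{3r+2}\qquad\text{for every }r\,.
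\]
Thus $K_{r_1+2}^k\le B_k^2$ propagates from $k$ to $k+1$, and for each $r$ we have $K_r^k\le B_k^2$ for all large $k$.

Start from $m_1=\exp(-A_1V(\q_1(w)))$ and $\Psi_1=0$. Then $p^1=\nabla\log m_1$ has size at most $CA_1\xi_1$, and its gradient has size at most $CA_1\xi_1|q_1|$. As before, the drifts $p^k$ converge in $C^\infty$ to a drift $p$ with $\|p\|_{C^\gamma}\le\delta$, and the last two bounds in \eqref{plim} hold.

\subsection*{Confinement}
Replace $\{N\le S^2\}$ by the event $\{\sup_{t\le2S}|Z_t|\le S^2\}$, whose complement has probability at most $e^{-2A}$. In this disc the two drifts differ by at most $3W^{-1/2}$. By Girsanov's theorem, the log-likelihood ratio, stopped on leaving the disc, is a martingale with bracket at most $W^{-1/2}$ plus half of that bracket. It exceeds $\log2$ with probability at most $e^{-2A}$. So \eqref{LR} holds.

In Lemma \ref{Lconf}, suppose that the starting point is low. Discard the event that the path moves by more than $A^{2/3}$ during the first unit of time. The remaining law at time $1$ has density at most $CBe^{AV(1/8)}m$. By invariance, the same bound holds at all later times. Suppose that $|\bar\sigma_k|_\T$ reaches $0.24$ by time $2S$, inside the disc. Outside an event of probability $CSe^{-2A}$, it is then at least $0.23$ at one of the integer times up to $2S+1$, at a point of the disc of radius $2S^2$. This has probability at most
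\[
CS^5B^2e^{-A(V(0.23)-V(1/8))}\,.
\]
So the bound $e^{-A/4}$ used in Lemma \ref{Lconf} still holds, and the rest of its proof is unchanged.

The upper bound \eqref{up} and the singularity of the invariant measures now follow as in Section \ref{S2}. For the lower bound, let $\UU$ be the disc of radius $L$. On each line parallel to $\ell_k$, the density $m$ varies by a factor of at most $B^2$. The one-dimensional Poincar\'e inequality gives $\Lambda\ge L^{-2}B^{-C}$, and we conclude by \eqref{survive2} and \eqref{LR}. \hfill$\Box$

\section{On Structural Properties of the Examples}

\subsection*{Higher Dimensions}
Adjoin $d-2$ independent coordinates, each a simple random walk or a Brownian motion. The environment is still quasi-periodic and satisfies \eqref{DC}, and the first two coordinates still obey \eqref{up}. So in every dimension $d\ge2$ there are smooth Diophantine media, with arbitrarily weak disorder in $C^\gamma$, for which no non-degenerate invariance principle holds. By the one-dimensional results cited above, $d=2$ is the smallest possible dimension.

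\subsection*{What Remains Open}
The pair $(\alpha,\beta)$ satisfies \eqref{DC}, and even Theorem \ref{T1} (a), but it is not typical. By \eqref{beta} and \eqref{ell}, the numbers $|\langle\ell_k,(\alpha,\beta)\rangle|_\T$ are smaller than any power of $1/|\ell_k|$ for large $k$. The vectors $\ell_k$ are the directions of the valleys, and the construction depends on them. Our results therefore do not decide whether homogenization holds for all smooth coefficients and Lebesgue-almost every pair $(\alpha,\beta)$. They also say nothing about analytic coefficients. What they show is that a positive theorem for general smooth drifts needs an arithmetic hypothesis strictly stronger than \eqref{DC}.

\end{document}
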